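# Testing Quantile Forecast Optimality under Unknown Estimation Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint quantile Mincer-Zarnowitz test of Fosten, Gutknecht and Pohle (2024) needs only forecasts and outcomes. Its validity, however, is proved only when the evaluation sample size $P$ is negligible relative to the estimation sample size $R$. This paper removes that restriction without giving the evaluator access to the model or its estimator. For recursively estimated forecasts we obtain exact asymptotic size for every limit $\pi\in[0,\infty]$ of $P/R$, with no condition on the asymptotic covariance matrix. For $\pi>0$ our test detects miscalibration of order $\sqrt{R+P}/P$, and this order is optimal. The infeasible test that knows the estimation effect can be reproduced if and only if $\pi\in\{0,\infty\}$. For general estimation schemes and $0<\pi<\infty$, we give a necessary and sufficient condition for an exact test with root-$P$ power to exist. With a rolling window the condition is $\pi>1$. With a fixed window, no valid test has root-$P$ power.

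## 1 Introduction

Banks report value-at-risk at several levels and horizons, and policy institutions publish arrays of quantile forecasts for growth and inflation (Adrian et al., 2019). Those who evaluate such forecasts are often not those who produce them. A supervisor sees the forecasts and the outcomes, and may know when the model was re-estimated. The model, its predictors and its estimator often remain private.

Fosten, Gutknecht and Pohle (2024), henceforth FGP, propose a test suited to this situation. They run a quantile Mincer-Zarnowitz (MZ) regression for every horizon and level, and use a block bootstrap to judge the coefficients jointly. Their Theorem 1 gives exact asymptotic size under two restrictions. The asymptotic covariance matrix must be positive definite, and $P/R$ must tend to $\pi=0$. The second restriction is a serious one: their own applications have $P/R\approx0.87$ and $P/R=1$.

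We remove both restrictions. We first derive the limiting size of the FGP test for all $\pi\in[0,\infty]$. It is correct for forecasts from recursive linear quantile regressions, but in general it can be arbitrarily close to one. We then construct a new test that is exact for every $\pi\in(0,\infty]$ and still needs no knowledge of the model. It compares the MZ coefficients from the end of the sample with differences between coefficients from earlier blocks. One scalar equation fixes the blocks so that all these quantities contain the same amount of estimation error, whatever that amount is.

Ignorance of the model has a price, and we determine its order. Any valid test must inflate the detectable bias by a factor of order $\sqrt{1+1/\pi}$, which our test attains. At $\pi=\infty$ the price can be avoided entirely. As an extension, we characterise the estimation schemes under which exact testing at the root-$P$ rate is possible at all.

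The effect of estimation error on forecast evaluation was derived by West (1996) and West and McCracken (1998), and for non-smooth moments by McCracken (2000). Our variance formula is theirs, and Theorem 1(ii) is a quantile version of a cancellation found by West and McCracken. Corrections for $\pi>0$ include Corradi and Swanson (2007), Escanciano and Olmo (2010), Bontemps (2019), Barendse et al. (2023), Corradi et al. (2023) and Gonçalves et al. (2024). These use the model or re-estimate it. Giacomini and White (2006) avoid the problem by making estimation error part of the null hypothesis, as do the self-normalised tests of Chen and Lai (2026).

The work closest in aim is Demetrescu et al. (2026), who test equal predictive accuracy without knowing the forecasting method, using means over short rolling windows. Short windows make estimation error negligible at the expense of the root-$P$ rate. We keep that rate and account for the error. To our knowledge, Theorems 2–4 are new even for one horizon and one level. The use of contrasts that are identically distributed for all nuisance parameters goes back to Scheffé (1943). Inference from a few asymptotically symmetric estimates follows Ibragimov and Müller (2010) and Canay et al. (2017), and we implement it by a rotation test (Langsrud, 2005).

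Section 2 describes the setting, Section 3 treats recursive estimation, Section 4 contains the extensions and Section 5 concludes. All proofs are in the appendix.

## 2 Quantile Forecast Optimality

Let $\{V_t\}$ be a stationary process whose components include the outcome $y_t$ and a predictor vector $W_t$. Fix horizons $h=1,\dots,H$ and $K$ quantile levels $\tau\in(0,1)$. For each pair $(h,\tau)$ the forecaster reports
$$\widehat y_{\tau,t,h}=m_{\tau,h}(W_{t-h};\widehat\theta_t),\qquad t=R+1,\dots,T=R+P .$$
The vector $\widehat\theta_t\in\Theta\subset\mathbb R^d$ collects the estimates for all pairs and has limit $\theta^\dagger$. We suppress $(h,\tau)$ and write $m_t(\theta)$ for the forecast at $\theta$. Forecasts that involve no estimation have $\widehat\theta_t=\theta^\dagger$.

**Definition 1 (Autocalibration).** The model is autocalibrated if, for every $(h,\tau)$, the conditional $\tau$-quantile of $y_t$ given $m_t(\theta^\dagger)$ is $m_t(\theta^\dagger)$.

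**Definition 2 (Test).** A test is a sequence of possibly randomised decision rules that depend only on $y_1,\dots,y_T$, the reported forecasts, $R$, $P$ and the estimation scheme.

Thus a test may not use $W_t$, $m$ or $\widehat\theta_t$. By a *process* we mean the law of $\{V_t\}$ together with a model and an estimator.

## 3 Quantile Mincer-Zarnowitz Tests

### 3.1 Null Hypothesis and Local Alternatives

Following Mincer and Zarnowitz (1969), Gaglianone et al. (2011) and FGP, put
$$X_t(\theta)=(1,m_t(\theta))',\qquad g_t(\theta,\beta)=X_t(\theta)\big(\tau-1\{y_t\le X_t(\theta)'\beta\}\big),$$
and $X_t=X_t(\theta^\dagger)$. The population MZ coefficient $\beta^\dagger$ solves $\mathrm E\,g_t(\theta^\dagger,\beta^\dagger)=0$. We use the same symbols for the vectors of length $\kappa=2HK$ obtained by stacking over $(h,\tau)$. Autocalibration implies the null hypothesis of FGP,
$$H_0:\ \beta^\dagger=\beta^0:=(0,1,\dots,0,1)'.$$

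To define a local alternative $\delta\in\mathbb R^\kappa$, start from a null process. For each $(h,\tau)$, let the forecaster report the distorted value $\widehat y^{\,\delta}$ given by
$$\widehat y=\delta_1/\sqrt P+(1+\delta_2/\sqrt P)\,\widehat y^{\,\delta},$$
where $(\delta_1,\delta_2)$ are the corresponding entries of $\delta$. The population coefficient then becomes $\beta^0+\delta/\sqrt P$.

Fix $\alpha\in(0,1/2)$. A test is *valid* if the upper limit of its rejection probability is at most $\alpha$ for every null process that satisfies the stated assumptions. It is *exact* if that probability always tends to $\alpha$. Write $\mathrm{pow}(\delta)$ for the lower limit of its rejection probability under $\delta$. The test has *root-$P$ power* if, for every null process, $\mathrm{pow}(\delta)\to1$ as $\|\delta\|\to\infty$.

### 3.2 Test Statistics and Critical Values

For an interval $I\subset(R,T]$ and each $(h,\tau)$, let $\widehat\beta_I$ be any minimiser over $\mathbb R^2$ of
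$$\sum_{t\in I}\rho_\tau\big(y_t-X_t(\widehat\theta_t)'\beta\big),\qquad \rho_\tau(u)=u(\tau-1\{u<0\}).$$
Write $\widehat\beta=\widehat\beta_{(R,T]}$. The FGP statistic is $\widehat U=P\|\widehat\beta-\beta^0\|^2$. Its critical value $c^*$ is the $(1-\alpha)$ quantile of $P\|\widehat\beta^*-\widehat\beta\|^2$ over $B$ draws. Each draw resamples $P/l$ moving blocks of $l$ consecutive outcomes and forecasts (Künsch, 1989).

For the new test, fix an integer $q\ge1$ and let $x,z>0$ solve
$$\frac{x}{\sinh x}=\frac{z}{e^z-1},\qquad 2qx+z=\log\frac TR. \tag{1}$$
Both sides of the first equation decrease strictly from 1 to 0, so there is exactly one solution. Split $(R,T]$ into
$$I_i=(Re^{(i-1)x},Re^{ix}],\quad i=1,\dots,2q,\qquad I_0=(Re^{2qx},T],$$
with lengths $n_i$. Define
$$Z_0=\sqrt{n_0}\,(\widehat\beta_{I_0}-\beta^0),\qquad Z_j=\frac{\widehat\beta_{I_{2j-1}}-\widehat\beta_{I_{2j}}}{\sqrt{1/n_{2j-1}+1/n_{2j}}},\quad j=1,\dots,q .$$
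Systematic miscalibration cancels from $Z_1,\dots,Z_q$, but estimation error does not. Equation (1) makes all $q+1$ vectors asymptotically independent and identically distributed under $H_0$. The *block test* rejects when
$$\mathrm{pv}(Z)=\Pr{}_v\Big(\Big\|\sum_{j=0}^qv_jZ_j\Big\|\ge\|Z_0\|\Big)\le\alpha, \tag{2}$$
where $v$ is uniform on the unit sphere of $\mathbb R^{q+1}$ and $Z$ is held fixed. No covariance matrix is estimated, and $q$ may be smaller than $\kappa$.

### 3.3 Assumptions and Asymptotic Validity

The following conditions apply to every $(h,\tau)$.

**A1:** $\{V_t\}$ is strictly stationary and strongly mixing, with $\sum_k\alpha_V(k)^{1-2/p}<\infty$ for some $p>2$.

**A2:** $\theta^\dagger$ is interior to $\Theta$ and $\mathrm E\|X_t\|^p<\infty$. On $\Theta$, $\|X_t(\theta_1)-X_t(\theta_2)\|\le\Lambda_t\|\theta_1-\theta_2\|$, where $\Lambda_t$ is a function of $W_{t-h}$ with $\mathrm E\Lambda_t^2<\infty$.

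**A3:** The conditional density $f_t$ of $y_t$ given $W_{t-h}$ is continuous and bounded by a constant. The solution $\beta^\dagger$ exists, and $J=\mathrm E[f_t(X_t'\beta^\dagger)X_tX_t']$ is positive definite.

**A4:** $R,P\to\infty$ and $\max_{R<t\le T}\|\widehat\theta_t-\theta^\dagger\|=O_p(R^{-1/2})$.

**A5:** $X_t(\theta)$ is almost surely differentiable at $\theta^\dagger$. There is a centred function $\chi_t$ of $(V_{t-H},\dots,V_t)$ with $\mathrm E\|\chi_t\|^p<\infty$ such that, with $\bar\chi_t=t^{-1}\sum_{s=1}^t\chi_s$ and for every sequence $n\in(R,T]$,
$$\max_{\max(R,n/2)<t\le n}\|\widehat\theta_t-\theta^\dagger-\bar\chi_t\|=o_p(n^{-1/2}),\qquad \max_{R<t\le n}t^{3/4}\|\widehat\theta_t-\theta^\dagger\|=O_p(n^{1/4}).$$

A1–A4 correspond to the conditions of FGP. We make explicit that mixing is joint and that the density is conditional on the predictors, and we need neither compactness nor a lower bound on the density. A5 is the usual asymptotic linearity of a recursive estimator. Its last requirement follows from A4 when $P=O(R)$, and the evaluator need not know $\chi_t$. Some such condition is unavoidable for $\pi>0$, because a fixed window satisfies A4 and is ruled out by Theorem 4(i).

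Let $D$ be the derivative of $\mathrm E\,g_t(\theta,\beta^\dagger)$ at $\theta^\dagger$, and put
$$\xi_t=J^{-1}g_t(\theta^\dagger,\beta^\dagger),\qquad\zeta_t=J^{-1}D\chi_t .$$
When $P/R\to0$ and A5 is not assumed, set $\chi_t=0$ and $D=0$. Let $\Omega$, with blocks $\Omega_{ij}$, be the long-run covariance matrix of the stacked pair $(\xi_t,\zeta_t)$. For $\lambda\in[0,1]$ define
$$\Sigma(\lambda)=\Omega_{11}+\lambda(\Omega_{12}+\Omega_{21}+2\Omega_{22}).$$
Let $\lambda_\pi=1-\pi^{-1}\log(1+\pi)$, with $\lambda_0=0$ and $\lambda_\infty=1$. Let $c(\Sigma)$ be the $(1-\alpha)$ quantile of $\|N(0,\Sigma)\|^2$.

**Theorem 1.** *Assume A1–A4, $P/R\to\pi\in[0,\infty]$, $l,B\to\infty$ and $l/P\to0$. If $\pi>0$, also assume A5. Under $H_0$,*
$$\Pr(\widehat U>c^*)\to\Pr\big(\|N(0,\Sigma(\lambda_\pi))\|^2>c(\Omega_{11})\big).$$

*(i) If $\pi=0$, the limit is $\alpha$.*

*(ii) For the recursive linear quantile regression forecasts of Lemma A.4, the limit is $\alpha$ for every $\pi\in[0,\infty]$.*

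*(iii) For every $\pi>0$, there are null processes for which the limit is arbitrarily close to one.*

Part (i) is FGP's theorem without its covariance assumption. Part (ii) justifies their test for growth-at-risk forecasts with $P=R$. For such forecasts, however, $H_0$ holds even if the linear model is misspecified, so excess rejections point to a failure of maintained assumptions such as stationarity. Part (iii) shows that a different test is needed in general.

**Theorem 2.** *Assume A1–A5 and $P^2/R\to\infty$, and fix $q\ge1$.*

*(i) The block test is exact. Its rejection probability tends to one whenever $\beta^\dagger\ne\beta^0$.*

*(ii) Let $P/R\to\pi\in(0,\infty]$ and $\varepsilon>0$. There is a constant $C$, depending only on $(\alpha,q,\varepsilon)$, such that $\mathrm{pow}(\delta)\ge1-\varepsilon$ whenever $\|\delta\|^2\ge C(1+1/\pi)\operatorname{tr}\Omega$.*

The ranges $P/R\to0$ and $P^2/R\to\infty$ overlap. Passing to subsequences therefore gives one rule for all sample splits.

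**Corollary 1.** *Use the FGP test, with $l$ and $B$ as in Theorem 1, when $P^{3/2}\le R$, and the block test otherwise. Under A1–A5 this rule is exact along every sequence $R,P\to\infty$.*

### 3.4 Optimality

Call the rule that rejects when $\widehat U>c(\Sigma(\lambda_\pi))$ the *oracle*. It is infeasible because $\Omega$ depends on the hidden model.

**Theorem 3.** *Consider the processes satisfying A1–A5, with $P/R\to\pi$.*

*(i) There is a null process, not depending on $\pi$, with the following property. For every $\pi\in(0,\infty]$, every valid test and every $\varepsilon\in(0,1-\alpha)$, some $\delta$ satisfies*
$$\|\delta\|^2\ge\frac{\varepsilon^3}{64}\Big(1+\frac1\pi\Big)\qquad\text{and}\qquad\mathrm{pow}(\delta)\le\alpha+\varepsilon .$$

*(ii) A test that agrees with the oracle with probability tending to one, under every null process, exists if and only if $\pi\in\{0,\infty\}$. In these two cases it can be chosen to agree under local alternatives as well.*

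Theorems 2(ii) and 3(i) together give the detection boundary $\sqrt{(1+1/\pi)/P}\sim\sqrt T/P$, with constants that do not depend on $\pi>0$. At $\pi=\infty$ the test in part (ii) is simple. Take $q=\lceil\sqrt{\log(T/R)}\rceil$ and compare $\widehat U$ with the empirical $(1-\alpha)$ quantile of $\|Z_1\|^2,\dots,\|Z_q\|^2$.

## 4 Extensions

### 4.1 General Estimation Schemes

Let $P/R\to\pi\in(0,\infty)$ and measure time in units of $R$, so that the evaluation period is $E=(1,1+\pi]$. A *scheme* is a bounded, almost everywhere continuous function $k(r,u)$ of $r>1$ and $u>0$. It vanishes for $u\ge r$, satisfies $\int k(r,u)\,du=1$, and has total variation in $u$ bounded uniformly in $r$. The recursive, rolling and fixed schemes are
$$r^{-1}1\{u<r\},\qquad 1\{r-1\le u<r\},\qquad 1\{u\le1\}.$$

**A5′:** A4 and A5 hold with $\bar\chi_t=R^{-1}\sum_{s\ge1}k(t/R,s/R)\chi_s$.

For $\varphi\in L^2(E)$, extended by zero, put
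$$A\varphi(u)=\int_E\varphi(r)k(r,u)\,dr,\qquad Q_0(\varphi)=\int\varphi^2,\quad Q_1(\varphi)=\int\varphi\,A\varphi,\quad Q_2(\varphi)=\int(A\varphi)^2 .$$
Call $\gamma\in L^2(E)$ *confounded* if the form $\varphi\mapsto(\int\gamma\varphi)^2$ is a linear combination of $Q_1$ and $Q_2$. A random bias with time profile $\gamma$ then looks like a change in the estimation error. Let $\mathcal M$ be the linear span of the confounded functions.

**Theorem 4.** *Fix a scheme and $\pi\in(0,\infty)$, and consider the processes satisfying A1–A3 and A5′.*

*(i) A valid test with root-$P$ power exists if and only if $k(r,\cdot)$ is not the same function for almost all $r\in E$.*

*(ii) An exact test with root-$P$ power exists if and only if the constant function $1$ does not belong to $\mathcal M$.*

**Corollary 2.** *For $0<\pi<\infty$, tests with root-$P$ power exist as follows. Estimation dates include the initial one and are fixed, distinct fractions of the evaluation period.*

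| Scheme | Valid test | Exact test |
|---|---|---|
| Recursive | yes | yes |
| Rolling, $\pi>1$ | yes | yes |
| Rolling, $\pi\le1$ | yes | no |
| Expanding window, estimated at three or more dates | yes | yes |
| Expanding window, estimated at two dates | yes | no |
| Fixed | no | no |

### 4.2 Augmented and Multivariate Tests

FGP also add regressors to the MZ regressions and pool several outcome series. The proofs of our size results use only that each regressor vector is a function of the predictors and contains a constant. They allow the outcome to differ between regressions.

**Corollary 3.** *If A1–A5 hold for every regression, then the limit in Theorem 1, Theorem 2(i) and Corollary 1 hold for the augmented and multivariate hypotheses of FGP, with $\beta^0$ the corresponding null vector.*

## 5 Conclusion

Recursively estimated quantile forecasts can be tested with exact asymptotic size for any sample split, using forecasts and outcomes alone. For other schemes, Theorem 4 determines whether this can be done at the root-$P$ rate.

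The results are asymptotic, and we report no simulations. The block test has the optimal order of power, but we have not found the best constant. This matters in practice: for $P=R$ and $q=2$, the final block holds only about 2% of the evaluation sample. When the model is available, a model-based correction is therefore preferable. When it is not, Theorem 3 shows that some loss cannot be avoided.

# Appendix: Proofs of Lemmas and Theorems

We state the auxiliary results first, then prove the theorems, and prove the lemmas last. The constant $C$ may change from line to line.

## A Auxiliary Results

We use four published results. Let $d_t$ and $U_t$ be functions of $(V_{t-H},\dots,V_t)$ with finite $p$-th moments, where $U_t$ is stationary and centred. Assume A1.

**(F1)** $\mathrm E\max_{k\le n}\|\sum_{t\le k}(d_t-\mathrm Ed_t)\|^2\le C\sum_{t\le n}\|d_t\|_p^2$ (Rio, 2017, Chapter 3). The autocovariances of $U_t$ are absolutely summable, and its partial sums obey the functional central limit theorem (Doukhan et al., 1994).

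**(F2)** If finitely supported deterministic weights satisfy $\sum\|c_t\|^2=O(1)$, $\max\|c_t\|\to0$ and $\operatorname{Var}(\sum c_t'U_t)\to\sigma^2$, then $\sum c_t'U_t\to_dN(0,\sigma^2)$. This is a special case of Rio (1995, Corollary 1).

**(F3)** For scalar $U_t$ with positive long-run variance, the moving block bootstrap of the mean is consistent if $l\to\infty$ and $l/P\to0$ (Lahiri, 2003, Theorem 3.2).

**(F4)** Suppose convex random functions equal $-u'S_n+u'Ju/2+o_p(1)$ for each $u$, with $S_n=O_p(1)$ and $J$ positive definite. Then their minimisers equal $J^{-1}S_n+o_p(1)$ (Hjort and Pollard, 1993).

Let $(\mathbb B_1,\mathbb B_2)$ be a Brownian motion on $[0,\infty)$ with covariance $\Omega$, and put
$$G(\varphi)=\int\varphi\,d\mathbb B_1+\int A\varphi\,d\mathbb B_2 .$$
For the recursive scheme $A\varphi(u)=\int_u^\infty\varphi(r)\,dr/r$, in any unit of time. For real $\varphi,\psi$,
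$$\operatorname{Cov}(G(\varphi),G(\psi))=\langle\varphi,\psi\rangle\Omega_{11}+\langle\varphi,A\psi\rangle\Omega_{12}+\langle A\varphi,\psi\rangle\Omega_{21}+\langle A\varphi,A\psi\rangle\Omega_{22}. \tag{3}$$

**Lemma A.1.** *Under A1–A3, $\Omega_{11}\ne0$.*

**Lemma A.2.** *Assume A1–A4 and either A5 or $P/R\to0$. Take a fixed number of intervals $I\subset(R,T]$ whose lengths $|I|$ tend to infinity. The vectors $\sqrt{|I|}(\widehat\beta_I-\beta^\dagger)$ are tight. Along any subsequence they have the same joint limit law as the vectors $G(1_I/\sqrt{|I|})$. Under A1–A3 and A5′ the same holds, with time measured in units of $R$ in $G$, for intervals whose rescaled endpoints converge to distinct limits.*

**Lemma A.3.** *Under the conditions of Theorem 1, the bootstrap law of $\sqrt P(\widehat\beta^*-\widehat\beta)$ converges in probability to $N(0,\Omega_{11})$.*

**Lemma A.4.** *Assume A1–A3 and $R,P\to\infty$. For each $(h,\tau)$ let $m_t(\theta)=W_{t-h}'\theta$ with its own unrestricted parameter, where $W_t$ contains a constant and $\mathrm E\|W_t\|^p<\infty$. Let $\widehat\theta_t$ minimise $\sum_{s\le t-h}\rho_\tau(y_s-W_{s-h}'\theta)$. Put $s_t(\theta)=W_{t-h}(\tau-1\{y_t\le W_{t-h}'\theta\})$. Suppose that $\mathrm Es_t(\theta^\dagger)=0$ and that $J_W=\mathrm E[f_t(W_{t-h}'\theta^\dagger)W_{t-h}W_{t-h}']$ is positive definite. Then A4, A5 and $H_0$ hold, and $\zeta_t=-\xi_t$.*

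**Lemma A.5.** *Let $Z=(Z_0,\dots,Z_q)$ be a random matrix.*

*(i) Suppose its law is invariant under right multiplication by $SO(q+1)$, and $Z'Z$ is almost surely not a multiple of the identity. Then $\mathrm{pv}(Z)$ is uniform on $[0,1]$, and $\mathrm{pv}$ is almost surely continuous at $Z$.*

*(ii) There is $M=M(\alpha,q)$ such that $\mathrm{pv}(Z)\le\alpha$ whenever $\|Z_0\|^2>M\sum_{j\ge1}\|Z_j\|^2$.*

For complex functions, extend $Q_0,Q_1,Q_2$ bilinearly, without conjugation.

**Lemma A.6.** *If $1\notin\mathcal M$, there is a complex step function $\omega$ on $E$ with $\int\omega=1$ and $Q_0(\omega)=Q_1(\omega)=Q_2(\omega)=0$.*

**Local alternatives.** By equivariance, the distortion $\delta$ adds $\delta/\sqrt P$ times the estimated slope to each fitted coefficient pair. Hence
$$\widehat\beta_I^{\,\delta}=\widehat\beta_I+\delta/\sqrt P+o_p(P^{-1/2}). \tag{4}$$

**A Gaussian family.** All negative results use the following null processes, indexed by $(a,b)\in\mathbb R^2$. Let $y_t\sim N(0,4)$ and $\nu_t,\eta_t\sim N(0,1)$ be independent of each other and over time. Put $w_t=y_t/2+\nu_t$, so that $y_t\mid w_t\sim N(w_t,2)$. With $W_t=(w_{t+1},\dots,w_{t+H})$ and $\theta^\dagger=0$, set
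$$m_t(\theta)=w_t+\sqrt2\,\Phi^{-1}(\tau)+\theta,\qquad\chi_t=a\nu_t+b\eta_t,\qquad\widehat\theta_t=R^{-1}\sum_{s\le t-H}k(t/R,s/R)\chi_s .$$
A1–A3 and $H_0$ are immediate. The conditions on $\widehat\theta_t$ follow from (F1), applied on dyadic ranges in the recursive case. With $\mathbf e=(1,0,\dots,1,0)'$, differentiation gives $\zeta_t=-\chi_t\mathbf e$.

Under the alternative $\delta=d\mathbf e$, the data are equivalent to the outcomes together with
$$\big(\nu_t+\widehat\theta_t-d/\sqrt P\big)_{R<t\le T}\sim N(-d\mathbf 1/\sqrt P,\ C_{a,b}). \tag{5}$$
This vector is independent of the outcomes, whose law does not depend on $(a,b,d)$. Also $C_{0,b}\succeq\mathrm{Id}$.

For $0<\pi<\infty$, represent a $P\times P$ matrix by the step function equal to $R$ times its entries on cells of side $1/R$. The Frobenius norm then becomes the $L^2$ norm, and we have three facts.

**(G1)** By bounded convergence, $C_{a,b}-\mathrm{Id}$ tends in $L^2$ to the symmetric kernel of the form $2aQ_1+(a^2+b^2)Q_2$.

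**(G2)** Drawing $d$ from $N(0,\sigma^2)$ in (5) gives a centred normal law, and adds the constant $\sigma^2/\pi$ to the limit kernel.

**(G3)** If $C_1\succeq\mathrm{Id}$, the total variation distance from $N(0,C_1)$ to $N(0,C_2)$ is at most $2\|C_1-C_2\|_F$. Its distance to $N(\mu,C_1)$ is at most $\|\mu\|/2$. Both bounds follow from Pinsker's inequality, using $s-\log(1+s)\le s^2$ for $|s|\le1/2$.

## B Proofs of the Theorems

For the recursive scheme, Fubini's theorem gives
$$\langle\varphi,A\psi\rangle=\int\frac{\psi(r)}r\int_0^r\varphi(u)\,du\,dr,\qquad\langle A\varphi,A\psi\rangle=\langle\varphi,A\psi\rangle+\langle\psi,A\varphi\rangle. \tag{6}$$
The second identity is classical (Brown et al., 1965). If the endpoints of $I$ have ratio $e^z$, then
$$\langle1_I,A1_I\rangle/|I|=1-z/(e^z-1). \tag{7}$$
Since $\Omega_{11}+2\Omega_{12}+2\Omega_{21}+4\Omega_{22}\succeq0$, we have $\Sigma(\lambda)\succeq\Omega_{11}/2$. Hence $\Sigma(\lambda)\ne0$ by Lemma A.1. Also $\operatorname{tr}\Sigma(\lambda)\le3\operatorname{tr}\Omega$.

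**Proof of Theorem 1.** Lemma A.2, (3), (6) and (7) give $\sqrt P(\widehat\beta-\beta^0)\to_dN(0,\Sigma(\lambda_\pi))$. The squared norm of a nonzero centred normal vector has a continuous distribution function that increases strictly on $(0,\infty)$. Lemma A.3 therefore gives $c^*\to_pc(\Omega_{11})$. This proves the limit and (i).

In (ii), $\zeta_t=-\xi_t$ implies $\Sigma(\lambda)=\Omega_{11}$. For (iii), the Gaussian process $(0,b)$ has $\Sigma(\lambda_\pi)=\Omega_{11}+2\lambda_\pi b^2\mathbf e\mathbf e'$, where $\Omega_{11}$ does not depend on $b$. Let $b\to\infty$. ∎

**Proof of Theorem 2.** *Block lengths.* Put $L=\log(T/R)\ge P/T$. Since $\sinh x<e^x-1$, equation (1) gives $z<x$, so $x\ge L/(2q+1)$. Thus $n_i\ge Rx\to\infty$ for $i\ge1$.

The ratio $n_0T/P^2=(1-e^{-z})/(1-e^{-L})^2$ is a positive continuous function of $L$. It tends to one as $L\to\infty$. As $L\to0$ we have $z\sim x^2/3$, so it tends to $1/(12q^2)$. Hence, for some $c_q>0$,
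$$n_0\ge c_qP^2/T\to\infty. \tag{8}$$

*Covariances.* By Lemma A.2, under $H_0$ the $Z_j$ have the same joint limit laws as the $G(\varphi_j)$, where
$$\varphi_0=\frac{1_{I_0}}{\sqrt{n_0}},\qquad\varphi_j=\frac{1_{I_{2j-1}}/n_{2j-1}-1_{I_{2j}}/n_{2j}}{\sqrt{1/n_{2j-1}+1/n_{2j}}} .$$
These functions are orthonormal. For $i\ge1$, $\varphi_i$ integrates to zero, and $I_0$ is the last block. So for all $i\ne j$, the primitive $\int_0^r\varphi_i$ vanishes on the support of $\varphi_j$. By (6), $\langle\varphi_i,A\varphi_j\rangle=0$.

For $j\ge1$ we have $n_{2j}=e^xn_{2j-1}$, and (6) and (7) give
$$\langle\varphi_j,A\varphi_j\rangle=1-\frac x{e^x-1}-\frac x{e^x+1}=1-\frac x{\sinh x}=:\lambda .$$
By (1) and (7), $\langle\varphi_0,A\varphi_0\rangle=\lambda$ too. It follows from (3) and (6) that
$$G(\varphi_0),\dots,G(\varphi_q)\ \text{ are independent }N(0,\Sigma(\lambda)). \tag{9}$$

*Size and power.* Pass to a subsequence on which $\lambda$ converges. The limit in (9) is invariant under rotations. Since $\Sigma(\lambda)\ne0$, the inner product of its first two columns is almost surely nonzero. Lemma A.5(i) now gives size $\alpha$.

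If $\beta^\dagger\ne\beta^0$, then $\|Z_0\|\to_p\infty$ while the other $Z_j$ remain tight, and Lemma A.5(ii) gives consistency. Under a local alternative, (4) shifts $Z_0$ by $\sqrt{n_0/P}\,\delta+o_p(1)$ and the other $Z_j$ by $o_p(1)$. By (8), $\liminf n_0/P\ge c_q/(1+1/\pi)$. Part (ii) follows from Lemma A.5(ii), Markov's inequality and $\operatorname{tr}\Sigma(\lambda)\le3\operatorname{tr}\Omega$. ∎

**Proof of Theorem 3.** (i) Use the Gaussian process $(0,0)$, and write $\mathrm{pow}(d)$ for its power against $d\mathbf e$. If $\pi\ge1$, take $d=\varepsilon$ and apply (G3).

Let $\pi<1$. The kernel of $Q_2$ is $1/\max(r,u)$. Its $L^2(E^2)$ distance from the constant $1/(1+\pi)$ is at most $\pi^2$. Put
$$b^2=\frac{\varepsilon}{4\pi^2},\qquad\sigma^2=\frac{b^2\pi}{1+\pi}\ge\frac\varepsilon{16}\Big(1+\frac1\pi\Big).$$
By (G1)–(G3), the null process $(0,b)$ is asymptotically within total variation $\varepsilon/2$ of the mixture of alternatives with $d\sim N(0,\sigma^2)$. Validity and Fatou's lemma give $\mathrm E\,\mathrm{pow}(d)\le\alpha+\varepsilon/2$.

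Now $\Pr(|d|<\varepsilon\sigma/2)\le0.4\varepsilon$. If $\mathrm{pow}(d)>\alpha+\varepsilon$ held for all $|d|\ge\varepsilon\sigma/2$, the expectation would be at least $\alpha+0.6\varepsilon$. So some $d$ with $d^2\ge\varepsilon^2\sigma^2/4$ has $\mathrm{pow}(d)\le\alpha+\varepsilon$, as required.

(ii) For $\pi=0$, use the FGP test and Lemma A.3. A local alternative multiplies $\widehat\beta^*-\widehat\beta$ by a matrix that tends to the identity.

For $\pi=\infty$, take $q=\lceil\sqrt L\rceil$. Then $x\to\infty$ and $\lambda\to1$. By Lemma A.2 and (9), for every sequence of distinct indices $i,j\ge1$, the pair $(Z_i,Z_j)$ converges to two independent $N(0,\Sigma(1))$ vectors. By (4), this remains true under local alternatives. The empirical distribution function of the $\|Z_j\|^2$ therefore converges pointwise in mean square, and its quantile is consistent for $c(\Sigma(1))$.

Let $0<\pi<\infty$. Given $\{\eta_t\}$, the process $(0,b)$ shifts the standard normal vector in (5) by $(\widehat\theta_t)$, and $\sum_{t>R}\widehat\theta_t^2=O_p(1)$. The law of the data under $(0,b)$ is thus contiguous to that under $(0,0)$. A test that agrees with the oracle under $(0,0)$ agrees with $1\{\widehat U>c(\Omega_{11})\}$, and by contiguity it still does so under $(0,b)$. For large $b$ its rejection probability is then close to one, as in Theorem 1(iii). The oracle's tends to $\alpha$, so the two cannot agree. ∎

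**Proof of Theorem 4.** For a step function $\varphi=\sum\varphi_i1_{E_i}$, let $I_i$ be the image of the interval $E_i$ under the increasing affine map from $E$ onto $(R,T]$. Define
$$Z(\varphi)=\sqrt R\sum_i\varphi_i|E_i|(\widehat\beta_{I_i}-\beta^0).$$
Lemma A.2 and (4) give, jointly over finitely many $\varphi$,
$$Z(\varphi)\to_dG(\varphi)+\pi^{-1/2}\delta\int\varphi. \tag{10}$$

If $A\varphi\ne0$, then $\varphi$ and $A\varphi$ are linearly independent. Indeed, $A\varphi=c\varphi$ with $c\ne0$ implies $|\varphi(u)|\le C\int_u^{1+\pi}|\varphi|$, and hence $\varphi=0$ by Gronwall's inequality. The extreme eigenvalues of the Gram matrix of $(\varphi,A\varphi)$ therefore give
$$c_\varphi(\Omega_{11}+\Omega_{22})\preceq\mathrm E\,G(\varphi)G(\varphi)^*\preceq C_\varphi(\Omega_{11}+\Omega_{22}), \tag{11}$$
where $*$ is the conjugate transpose and $c_\varphi>0$. This holds for real or complex $\varphi$, with constants that do not depend on $\Omega$.

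*(i), sufficiency.* If $A$ vanished on all step functions with integral zero, $k(r,\cdot)$ would not depend on $r$. So there is a real $\varphi$ with $\int\varphi=0$ and $A\varphi\ne0$. Reject when $\|Z(1)\|>c\|Z(\varphi)\|$.

Any nonzero centred normal vector $Y$ satisfies
$$\Pr(\|Y\|^2\le s\,\mathrm E\|Y\|^2)\le\sqrt{es}.$$
To see this, normalise $\mathrm E\|Y\|^2=1$ and use $\mathrm Ee^{-t\|Y\|^2}\le(1+2t)^{-1/2}$ with $t=1/(2s)$. Apply this bound to $G(\varphi)$ and Markov's inequality to $G(1)$. By (11), a single constant $c$ makes the test valid for all $\Omega$. By (10) it has root-$P$ power.

*(i), necessity.* If $k(r,\cdot)$ does not depend on $r$, then $Q_2(\varphi)=c(\int\varphi)^2$ with $c>0$. By (G1)–(G3), the null process $(0,b)$ is asymptotically indistinguishable from the alternatives to $(0,0)$ mixed over $d\sim N(0,c\pi b^2)$. Hence $\mathrm E\,\mathrm{pow}(d)\le\alpha$ for every $b$. Letting $b\to\infty$ rules out root-$P$ power.

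*(ii), sufficiency.* Take $\omega$ from Lemma A.6, and apply (2) with $q=1$, $Z_0=Z(\operatorname{Re}\omega)$ and $Z_1=Z(\operatorname{Im}\omega)$. Put $Y=G(\omega)$. By (3),
$$\mathrm E\,YY'=Q_0(\omega)\Omega_{11}+Q_1(\omega)(\Omega_{12}+\Omega_{21})+Q_2(\omega)\Omega_{22}=0 .$$
Thus $e^{i\vartheta}Y$ has the law of $Y$ for every real $\vartheta$. This says that $(\operatorname{Re}Y,\operatorname{Im}Y)$ is invariant under $SO(2)$.

The Gram matrix of this pair is a multiple of the identity exactly when $Y'Y=0$. The vector $Y$ has a density on the range of $\mathrm E\,YY^*$. That range contains the range of $\Omega_{11}$, by (11) if $A\omega\ne0$ and directly otherwise. By Lemma A.1 it therefore contains a nonzero real vector. So the polynomial $Y'Y$ is not identically zero there, and $Y'Y\ne0$ almost surely.

Lemma A.5(i) gives exactness. Since $\int\omega=1$, (10) and Lemma A.5(ii) give root-$P$ power.

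*(ii), necessity.* Three linearly independent functionals have linearly independent squares, so $\dim\mathcal M\le2$. If $1\in\mathcal M$, then $1=\gamma_1+\gamma_2$ with both $\gamma_i$ confounded, one of them possibly zero. Choose $P$-vectors $\gamma_{i,T}$ that sum to $\mathbf 1$ and converge to $\gamma_i$ as step functions in $L^2$.

Take an exact test. Let $p_T(d_1,d_2)$ be its rejection probability when (5) is replaced by
$$N\big(-(d_1\gamma_{1,T}+d_2\gamma_{2,T})/\sqrt P,\ C_{0,1}\big).$$
By (G3) these functions are uniformly Lipschitz, so a subsequence converges pointwise to a continuous $p_\infty$.

The pairs $(2a,a^2+b^2)$ fill a neighbourhood of $(0,1)$. Hence for all small $s_1,s_2>0$ there is $(a,b)$ with
$$Q_2(\varphi)+\sum_is_i\Big(\int\gamma_i\varphi\Big)^2=2aQ_1(\varphi)+(a^2+b^2)Q_2(\varphi)\quad\text{for all }\varphi .$$
By (G1) and (G3), the mixture over independent $d_i\sim N(0,\pi s_i)$ is asymptotically indistinguishable from the null process $(a,b)$. Exactness gives $\mathrm E\,p_\infty(d_1,d_2)=\alpha$ for all small $s_1,s_2$.

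By uniqueness of Laplace transforms in $(d_1^2,d_2^2)$, the average of $p_\infty(\pm d_1,\pm d_2)$ over the four sign choices is identically $\alpha$. The point $(d,d)$ is the alternative $d\mathbf e$. Therefore
$$\mathrm{pow}(d\mathbf e)+\mathrm{pow}(-d\mathbf e)\le4\alpha<2\qquad\text{for every }d,$$
which rules out root-$P$ power. ∎

**Proof of Corollary 2.** The first column follows from Theorem 4(i), and the recursive case from Theorem 2.

For the rolling scheme, $2Q_1$ and $Q_2$ have kernels $1\{|r-u|\le1\}$ and $(1-|r-u|)_+$. If $\pi\le1$, the first kernel is constant, so $1$ is confounded. Let $\pi>1$, and suppose that almost everywhere
$$\gamma(r)\gamma(u)=c_11\{|r-u|\le1\}+c_2(1-|r-u|)_+ .$$
The kernel $|r-u|$ has infinite rank on a unit square along the diagonal, so $c_2=0$. If $c_1\ne0$, then $\gamma\ne0$ almost everywhere, which contradicts the equation for $|r-u|>1$. Hence $\mathcal M=\{0\}$.

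For an expanding window estimated at $1=r_1<\dots<r_m$, let $a_i$ be the integral of $\varphi$ over the $i$-th period. Then
$$Q_2=\sum_{i,j}\frac{a_ia_j}{\max(r_i,r_j)},\qquad Q_2-2Q_1=\sum_i\frac{a_i^2}{r_i}.$$
For $m=2$ these two linearly independent forms can be diagonalised simultaneously. Their span then contains two independent squares, and $1=1_{E_1}+1_{E_2}\in\mathcal M$, where $E_1,E_2$ are the two periods.

The matrix of $Q_2$ is a Brownian covariance matrix, so its inverse is tridiagonal with nonzero off-diagonal entries. Multiplying by this inverse shows that every nonzero combination of the two forms has rank at least $m-1$. So $\mathcal M=\{0\}$ for $m\ge3$. ∎

## C Proofs of the Lemmas

**Proof of Lemma A.1.** The argument combines the martingale decomposition of Gordin (1969), as used by Esseen and Janson (1985), with a coboundary argument from ergodic theory (Petersen, 1973).

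Let $g_{1t}$ be the first entry of $g_t(\theta^\dagger,\beta^\dagger)$ and $S_n=\sum_{t=1}^ng_{1t}$. Then $S_n\equiv n\tau$ modulo one. If $\Omega_{11}=0$, then $\operatorname{Var}S_n=o(n)$.

Put $\mathcal F_t=\sigma(V_s:s\le t)$. The bound $\mathrm E|\mathrm E(g_{1,t+k}\mid\mathcal F_t)|\le4\alpha_V(k-h)$, valid for $k>h$, shows that $Y_t=\sum_{k\ge1}\mathrm E(g_{1,t+k}\mid\mathcal F_t)$ is integrable. Then $M_n=S_n+Y_n-Y_0$ is a martingale with stationary ergodic differences $d_t$, and $\mathrm E|M_n|=o(\sqrt n)$. Burkholder's (1973) inequality
$$s\Pr\Big(\sum_{t\le n}d_t^2>s^2\Big)\le3\,\mathrm E|M_n|$$
gives $n^{-1}\sum_{t\le n} d_t^2\to_p0$. By the ergodic theorem, $d_t=0$ almost surely.

Hence $Y_0-Y_n\equiv n\tau$ modulo one. By mixing, $(Y_0,Y_n)$ converges in law, so $n\tau$ converges modulo one. This is impossible for $0<\tau<1$. ∎

**Proof of Lemma A.2.** *Step 1: envelopes.* Put $\Gamma_t=(2+\|\beta^\dagger\|)(\|X_t\|+\Lambda_t)$ and
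$$e_t(\Delta;\theta,\beta)=\Gamma_t\big[\Delta+1\{|y_t-X_t(\theta)'\beta|\le\Gamma_t\Delta\}\big],\qquad e_t(\Delta)=e_t(\Delta;\theta^\dagger,\beta^\dagger).$$
Let $\theta$ be within distance one of $\theta^\dagger$, and $\beta,\tilde\beta$ within distance one of $\beta^\dagger$. If $\|\tilde\theta-\theta\|+\|\tilde\beta-\beta\|\le\Delta$, then A2 and A3 give
$$\|g_t(\tilde\theta,\tilde\beta)-g_t(\theta,\beta)\|\le e_t(\Delta;\theta,\beta),\qquad\mathrm E[e_t(\Delta;\theta,\beta)\mid W_{t-h}]\le C\Gamma_t^2\Delta. \tag{12}$$

Write $n=|I|$. Suppose $d_t$ are deterministic functions of $(y_t,W_{t-h})$ with $\|d_t\|\le e_t(C/\sqrt n)$. Then
$$n^{-1/2}\sum_{t\in I}(d_t-\mathrm Ed_t)=o_p(1). \tag{13}$$
Indeed, $d_t1\{\Gamma_t\le N\}$ tends to zero in $L^p$ uniformly in $t$, so (F1) applies to this part. The rest contributes at most $C\,\mathrm E[\Gamma_t^21\{\Gamma_t>N\}]$ in $L^1$, which is small for large $N$.

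By dominated convergence, $\mathrm Eg_t(\theta,\beta)$ is differentiable at $(\theta^\dagger,\beta^\dagger)$ with derivatives $D$ and $-J$. Without A5 we need only the derivative in $\beta$.

*Step 2: linearisation.* We claim that, for every $M$,
$$\sup_{\|u\|\le M}\Big\|n^{-1/2}\sum_{t\in I}\big[g_t(\widehat\theta_t,\beta^\dagger+u/\sqrt n)-g_t(\theta^\dagger,\beta^\dagger)-D\bar\chi_t+Ju/\sqrt n\big]\Big\|=o_p(1). \tag{14}$$
Let $\bar t$ be the right endpoint of $I$, and fix $\eta\in(0,1/2)$ and $\varepsilon>0$.

The dates $t\le\eta\bar t$ occur in $I$ only if $n\ge\bar t/2$. By A5, with probability arbitrarily close to one, $\|\widehat\theta_t-\theta^\dagger\|\le M'\bar t^{1/4}t^{-3/4}$ for some constant $M'$. On this event, (12) and $\mathrm E\|\bar\chi_t\|\le Ct^{-1/2}$ bound the expected contribution of these dates by $C\eta^{1/4}$.

For $t>\eta\bar t$, we have $\sqrt n(\widehat\theta_t-\theta^\dagger)=\sqrt n\bar\chi_t+o_p(1)$ uniformly. The path $(\sqrt n\bar\chi_t)$ is a function of the partial sum process $\bar t^{-1/2}\sum_{s\le r\bar t}\chi_s$, $0\le r\le1$, with Lipschitz constant $1/\eta$ in the supremum norm. That process is tight by (F1). So there is a family of deterministic paths $(v_t)$, whose number and supremum norms are bounded in $T$, with the following property. With probability at least $1-\varepsilon$ eventually, one of them is uniformly within $\varepsilon$ of $\sqrt n(\widehat\theta_t-\theta^\dagger)$.

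Take also a finite $\varepsilon$-net of values $u$. For each path and net point, put $\theta_t=\theta^\dagger+v_t/\sqrt n$ and $\beta=\beta^\dagger+u/\sqrt n$. Then (13) applies both to $g_t(\theta_t,\beta)-g_t(\theta^\dagger,\beta^\dagger)$ and to the bracket $e_t(2\varepsilon/\sqrt n;\theta_t,\beta)$. The first has mean $(Dv_t-Ju+o(1))/\sqrt n$, and the second has mean at most $C\varepsilon/\sqrt n$. By (12), these dates contribute at most $C\varepsilon+o_p(1)$ to (14). Letting $\varepsilon\to0$ and then $\eta\to0$ proves the claim.

If $P/R\to0$, there are no early dates, and by A4 the zero path suffices. Under A5′, no dates are early once $\eta$ is small, and the Lipschitz property follows by summation by parts.

The check-loss objective at $\beta^\dagger+u/\sqrt n$, minus its value at $\beta^\dagger$, equals
$$-n^{-1/2}\sum_{t\in I}\int_0^1u'g_t(\widehat\theta_t,\beta^\dagger+su/\sqrt n)\,ds. \tag{15}$$
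By (14), (F4) and the tightness shown in Step 3,
$$\sqrt n(\widehat\beta_I-\beta^\dagger)=n^{-1/2}\sum_{t\in I}(\xi_t+J^{-1}D\bar\chi_t)+o_p(1).$$

*Step 3: normal limit.* In the recursive case the last sum equals $\sum_{s\ge1}(c_s\xi_s+\tilde c_s\zeta_s)$, with
$$c_s=n^{-1/2}1\{s\in I\},\qquad\tilde c_s=n^{-1/2}\sum_{t\in I,\,t\ge s}t^{-1}.$$
Viewed as step functions, these weights are within $o(1)$ in $L^2$ of $\varphi=1_I/\sqrt n$ and $A\varphi$. For the second, the pointwise error at $u$ is at most $Cn^{-1/2}/\max(u,R)$. By (6) and (7), $\|A\varphi\|^2\le2$.

The squared increments of the weights sum to $O(n^{-1}\log^2n)$, so their maxima also tend to zero. Since the autocovariances are summable, the joint covariance matrix over the given intervals equals (3) up to $o(1)$. Now apply (F2) and the Cramér-Wold device along subsequences.

Under A5′ the second weight is $n^{-1/2}R^{-1}\sum_{t\in I}k(t/R,s/R)$. Its maximum and total variation are $O(R^{-1/2})$, and after rescaling it converges in $L^2$ by bounded convergence. The same argument applies. ∎

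**Proof of Lemma A.3.** Let $N_t$ be the number of times date $t$ is drawn. For large $P$, $\mathrm E^*N_t\le2$, and $|\mathrm E^*N_t-1|\le2l/P$ for all but $2l$ dates. Fix $u$ and put
$$d_t=\int_0^1\big[g_t(\widehat\theta_t,\beta^\dagger+su/\sqrt P)-g_t(\theta^\dagger,\beta^\dagger)\big]ds .$$
We show that $P^{-1/2}\sum(N_t-1)d_t=o_p(1)$ under the joint law of data and draws.

Let $\Delta_t=MP^{1/4}(t-R)^{-3/4}$. For large $M$, the event that $\|d_t\|\le e_t(\Delta_t)$ for all $t$ has probability close to one. This follows from A4 if $\pi=0$, and otherwise from A5 and $T/t\le P/(t-R)$. We work on this event.

Over any $m$ dates, $\sum\Delta_t\le4M(Pm)^{1/4}$. By (12), the term $P^{-1/2}\sum(\mathrm E^*N_t-1)d_t$ has expected norm at most $C(l/P)^{1/4}$. In the centred term, the part with $\Gamma_t>N$ has expected norm at most $C\,\mathrm E[\Gamma_t^21\{\Gamma_t>N\}]$.

On $\{\Gamma_t\le N\}$ we have $\|d_t\|\le N(\Delta_t+\iota_t)$, where $\iota_t=1\{|y_t-X_t'\beta^\dagger|\le N\Delta_t\}$ has mean at most $C\Delta_t$. The blocks are drawn independently. So by (F1), the expected bootstrap variance of this part is at most
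$$\frac C{lP}\sum_{\text{blocks}}\Big[\Big(\sum_{t\in\text{block}}\Delta_t\Big)^2+\sum_{t\in\text{block}}\Delta_t^{2/p}\Big]\le C\big[(l/P)^{1/4}+P^{-1/p}\big]\to0,$$
where the outer sum runs over all $P-l+1$ available blocks. Letting $N\to\infty$ proves the claim.

By (15) and (F4),
$$\sqrt P(\widehat\beta^*-\widehat\beta)=P^{-1/2}\sum(N_t-1)\xi_t+o_p(1).$$
By (F1), replacing $1$ with $\mathrm E^*N_t$ changes this by $O_p(\sqrt{l/P})$. Apply (F3) in each direction of positive long-run variance. In a direction $c$ with $c'\Omega_{11}c=0$, the expected bootstrap variance is at most $l^{-1}\mathrm E(\sum_{t\le l}c'\xi_t)^2\to0$. The Cramér-Wold device completes the proof. ∎

**Proof of Lemma A.4.** Let $\tilde\theta_t$ be the estimator from $t$ observations and $S_t(\theta)=\sum_{j\le t}s_j(\theta)$. The vector $-S_t(\theta)$ is a subgradient of the convex objective. Hence all minimisers lie inside any sphere on which $S_t$ points strictly inwards.

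Over a ball of radius $\Delta$ about $\theta$, the function $s_t$ varies by at most
$$\|W_{t-h}\|\,1\{|y_t-W_{t-h}'\theta|\le\|W_{t-h}\|\Delta\}.$$
This bracket has mean at most $C\Delta$. Its $L^p$ norm is bounded, and tends to zero with $\Delta$.

Cover the sphere of radius $r$ about $\theta^\dagger$ by a fixed number of balls whose radius is a small fraction of $r$. Apply (F1) at the centres and to the brackets. There is $r_0>0$ such that, for $r\le r_0$ and with probability at least $1-C/(nr^2)$,
$$\|S_t(\theta^\dagger+rv)+trJ_Wv\|<tr\lambda_{\min}(J_W)$$
for all unit vectors $v$ and all $n<t\le2n$. Thus
$$\Pr\Big(\max_{n<t\le2n}\|\tilde\theta_t-\theta^\dagger\|>r\Big)\le\frac C{nr^2},\qquad r\le r_0 .$$
Sum this over the dyadic ranges $(m,2m]$ with $m\ge R/2$. The choice $r=M/\sqrt R$ gives A4. The choice $r=\min(r_0,Mn^{1/4}m^{-3/4})$ for $m\le n$ gives total probability at most $C(M^{-2}+R^{-1})$, which is the second part of A5.

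The same covering argument on balls of radius $M/\sqrt n$, where the $L^p$ norms now vanish, gives
$$S_t(\theta^\dagger+u/\sqrt n)=S_t(\theta^\dagger)-tJ_Wu/\sqrt n+o_p(\sqrt n)$$
uniformly over $t\le n$ and $\|u\|\le M$. Put $\chi_t=J_W^{-1}s_t(\theta^\dagger)$. With probability tending to one, for all $n/4<t\le n$, $S_t$ points inwards on the sphere of radius $\varepsilon/\sqrt n$ about $\theta^\dagger+\bar\chi_t$. Replacing $t$ by $t-h$ changes $\bar\chi_t$ by $o_p(n^{-1/2})$ uniformly. This proves the first part of A5.

Finally, $X_t(\theta)=F(\theta)W_{t-h}$, where one row of $F(\theta)$ selects the constant and the other is $\theta'$. So $g_t(\theta,\beta^0)=F(\theta)s_t(\theta)$, which has mean zero at $\theta^\dagger$. This is $H_0$. Differentiating the mean gives $D=-F(\theta^\dagger)J_W$, whence $D\chi_t=-g_t(\theta^\dagger,\beta^0)$. ∎

**Proof of Lemma A.5.** If $Z'Z$ is not a multiple of the identity, $\|Zv\|^2$ has a continuous distribution given $Z$. This yields continuity of $\mathrm{pv}$. For a Haar distributed rotation $O$, it also shows that $\mathrm{pv}(ZO)$ is uniform given $Z$. Invariance proves (i).

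In (ii), $\|Zv\|\le\|Z_0\|(|v_0|+M^{-1/2})$. So $\mathrm{pv}(Z)\le\Pr(|v_0|\ge1-M^{-1/2})$, which is at most $\alpha$ for large $M$. ∎

**Proof of Lemma A.6.** Let $\mathcal Q$ be the real span of $Q_0,Q_1,Q_2$, and $\mathcal Q_f$ its subspace of finite-rank forms. Since $A$ is compact, $\mathcal Q_f\subset\operatorname{span}(Q_1,Q_2)$. Let $\mathcal V$ be the set of complex step functions on which every form in $\mathcal Q_f$ vanishes.

*Step 1: some $\omega_*\in\mathcal V$ has $\int\omega_*\ne0$.* Suppose instead that the integral vanishes on $\mathcal V$.

First assume that all forms in $\mathcal Q_f$ are diagonal in some linearly independent functionals $a_i(\omega)=\int\gamma_i\omega$, $i\le m$. They are then the forms $\sum c_ia_i^2$ with $c$ in a subspace $\mathcal C\subset\mathbb R^m$. The map $\omega\mapsto a(\omega)$ is onto $\mathbb C^m$, and $\mathcal V$ contains its kernel. So $1=\sum w_i\gamma_i$ for some $w$.

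The set $a(\mathcal V)$ is invariant under changing the sign of any coordinate. Hence $a_i=0$ on $\mathcal V$ whenever $w_i\ne0$. Every vector in $\mathcal C^\perp$ occurs as $(a_1^2,\dots,a_m^2)$ on $\mathcal V$. For such $i$, the $i$-th unit vector therefore lies in $\mathcal C$, so $\gamma_i$ is confounded. This gives $1\in\mathcal M$, a contradiction.

This covers $\dim\mathcal Q_f\le1$. If the dimension is two, $A$ has finite rank. Write $A\varphi=\sum_{i\le m}a_i(\varphi)h_i$ with $h_i$ orthonormal and $a_i$ linearly independent. Then $Q_2=\sum a_i^2$ and $Q_1=\sum a_ib_i$, where $b_i(\varphi)=\int h_i\varphi$. If every $b_i$ is a combination of the $a_j$, a rotation diagonalises both forms, and we are in the previous case.

Otherwise there is a real step function $\varphi_0$ with $a(\varphi_0)=0$ and $b(\varphi_0)\ne0$. After rotating and scaling, $b(\varphi_0)=(1,0,\dots,0)$. Then
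$$Q_1(\omega+s\varphi_0)=Q_1(\omega)+s\,a_1(\omega).$$
So $a(\mathcal V)$ contains every vector with $\sum a_i^2=0$ and $a_1\ne0$. For $m\ge2$ these vectors span $\mathbb C^m$. The integral is again a combination of the $a_i$, so it would vanish identically, which is absurd. For $m=1$, $(\int\varphi)^2$ is a multiple of $Q_2$, so $1\in\mathcal M$. This proves Step 1.

*Step 2: the remaining forms.* Extend a basis of $\mathcal Q_f$ by forms $F=(F_1,\dots,F_N)$ to a basis of $\mathcal Q$. Choose real step functions $\psi_1,\dots,\psi_N$ successively, subject to three constraints:

- each $\psi_j$ has integral zero;
- it lies in the kernel of every form in $\mathcal Q_f$;
- it is orthogonal, for every form in $\mathcal Q$, to $\operatorname{Re}\omega_*$, $\operatorname{Im}\omega_*$ and $\psi_1,\dots,\psi_{j-1}$.

At each stage the constraints define a subspace of finite codimension. A form that vanishes on such a subspace has finite rank, and no nontrivial combination of the $F_i$ has finite rank. We can therefore choose the $\psi_j$ so that $F(\psi_1),\dots,F(\psi_N)$ are linearly independent.

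Solve $\sum_js_j^2F(\psi_j)=-F(\omega_*)$ for complex $s_j$, and put $\omega=\omega_*+\sum_js_j\psi_j$. Every form in $\mathcal Q$ vanishes at $\omega$, and $\int\omega=\int\omega_*\ne0$. Dividing by this integral finishes the proof. ∎
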